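\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,esint}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thet}{\vartheta}
\newcommand{\thetah}{\hat\vartheta}
\newcommand{\tmin}{\underline{\vartheta}}
\newcommand{\tmax}{\overline{\vartheta}}
\newcommand{\uh}{\hat u}
\newcommand{\vv}{\mathbf v}
\newcommand{\qq}{\mathbf q}
\renewcommand{\S}{\mathbf S}
\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathcal G}
\newcommand{\Ha}{\mathcal H^\alpha}
\newcommand{\Dis}{\mathcal D}
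\newcommand{\T}{\mathcal T}
\newcommand{\Lab}{L_{\alpha,\beta}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\intO}[1]{\int_\Omega #1\dd x}
\newcommand{\intst}[1]{\int_\sigma^\tau\!\!\int_\Omega #1\dd x\dd t}
\newcommand{\intTO}[1]{\int_0^T\!\!\int_\Omega #1\dd x\dd t}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title[A short proof of stability for a Navier--Stokes--Fourier system]{A short proof of the stability of the steady state for a supercritical non-Newtonian Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an incompressible heat-conducting fluid of power-law type which fills a bounded three-dimensional vessel and adheres to walls kept at a nonuniform temperature. Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'y introduced a class of weak solutions for the exponents at which the energy equality is not available, and showed that these solutions approach the steady state exponentially fast.

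We give a short, self-contained proof of their stability theorem in its whole range of parameters. It rests on one renormalization lemma, valid between any two times, and on one relative energy inequality. The uniform-in-time bound on the temperature follows from this inequality and needs no separate argument.
\end{abstract}

\maketitle

\section{Introduction}

We study the long time behaviour of solutions to the system
\begin{align}
\partial_t\vv+\diver(\vv\otimes\vv)-\diver\S&=-\nabla\pi,\qquad \diver\vv=0,\label{sys1}\\
\partial_t\thet+\diver(\thet\vv)-\diver(\kappa(\thet)\nabla\thet)&=\S:\D\vv\label{sys2}
\end{align}
in $(0,\infty)\times\Omega$, where $\Omega\subset\R^3$ is a bounded Lipschitz domain, under the conditions
\begin{equation}\label{sys3}
(\vv,\thet)(0)=(\vv_0,\thet_0)\ \text{ in }\Omega,\qquad (\vv,\thet)=(\mathbf 0,\thetah)\ \text{ on }(0,\infty)\times\partial\Omega .
\end{equation}
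The unknowns are the velocity $\vv$, the pressure $\pi$ and the temperature $\thet$, and $\D\vv$ is the symmetric part of $\nabla\vv$. The viscous stress is $\S=\S^*(\thet,\D\vv)$ with a continuous $\S^*$, and the conductivity $\kappa$ is a Borel function. We fix positive constants $\underline\kappa,\overline\kappa,\delta$ and an exponent $p\in[6/5,11/5]$, and we require that for all $\thet>0$ and all symmetric matrices $\D$
\begin{equation}\label{bounds}
\underline\kappa\le\kappa(\thet)\le\overline\kappa,\qquad \S^*(\thet,\D):\D\ge\underline\kappa(\delta+|\D|)^{p-2}|\D|^2 .
\end{equation}
The wall temperature is the trace of a stationary solution $\thetah\in W^{1,2}(\Omega)$, that is,
\begin{equation}\label{steady}
0<\tmin\le\thetah\le\tmax,\qquad \intO{\kappa(\thetah)\nabla\thetah\cdot\nabla\varphi}=0\quad\text{for all }\varphi\in W^{1,2}_0(\Omega),
\end{equation}
with constants $\tmin,\tmax$. The initial velocity is square integrable and solenoidal, and $\tmin\le\thet_0\in L^1(\Omega)$.

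The question is whether every solution tends to $(\mathbf 0,\thetah)$. Following the thermodynamic approach of \cite{BMP19}, Dostal\'{\i}k, Pr\r{u}\v{s}a and Rajagopal \cite{DPR21} proved this for regular solutions and constant conductivity. Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'y \cite{ABK24} found a Lyapunov functional that decays exponentially along weak solutions when $p\ge11/5$. In \cite{ABK26} they treated the supercritical range $p<11/5$, which contains the Newtonian case. There \eqref{sys2} is replaced by the entropy inequality and a corrected total energy inequality. A related formulation for compressible fluids, based on the ballistic energy, is due to Chaudhuri and Feireisl \cite{CF22}. The main result of \cite{ABK26} is the exponential stability of the steady state in this class of solutions. That paper also proves that such solutions exist; we neither use nor reprove the existence theorem.

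The stability proof in \cite[Section~3]{ABK26} renormalizes the entropy inequality four times: to obtain higher integrability, to control time derivatives of truncations of $\thet$, to bound $\thet$ in $L^\infty(0,\infty;L^1(\Omega))$, and to derive the Lyapunov inequality. Each of the last two is combined with the total energy inequality in its own boundary layer limit. Two further estimates are imported from \cite{ABK24}. We shorten the argument by three observations.
\begin{enumerate}[leftmargin=*]
\item \emph{The uniform $L^1$ bound need not be known beforehand.} The only error term in the relative energy inequality is sublinear in $\nm{\thet}_1$, with a coefficient that is integrable over $(0,\infty)$. The inequality therefore bounds $\nm{\thet}_1$ by itself, and the total energy inequality is used only once.
\item \emph{One renormalization lemma suffices, and it holds at every time.} The multiplier that produces the Lyapunov functional is a function of $\thet$ times a smooth function of $x$. If the entropy is mollified in space, the renormalization reduces to the chain rule for a right-continuous function of one variable. No additional argument is then needed to pass from almost all times to all times.
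\item \emph{The velocity can be kept out of the boundary layer.} We integrate the convective term by parts only after the cut-off has been removed. A single boundary layer term remains, and it has an integrable pointwise majorant. The space-time interpolation estimates for $\thet$, $\nabla\thet$ and $\vv$ become unnecessary.
\end{enumerate}

Several ingredients are not ours. The Lyapunov functional and the computation of its dissipation come from \cite{ABK24}. The use of Hardy's inequality to remove the correction from the total energy, and the interpolation behind the condition $\alpha\ge2-5p/6$ below, come from \cite{ABK26}. Renormalization by mollification in space goes back to DiPerna and Lions \cite{DL89}, and Lemma~\ref{lem:reg} is an estimate of Boccardo--Gallou\"et type \cite{BG89}. We prove everything we need from these sources, and quote only the classical inequalities of Theorem~\ref{thm:tools}.

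\subsection{Functional setting}

We write $Q_T=(0,T)\times\Omega$, $d(x)=\dist(x,\partial\Omega)$, $[y]_\sigma^\tau=y(\tau)-y(\sigma)$, and $\nm{\cdot}_q$ for the norm of $L^q(\Omega)$. The smooth compactly supported solenoidal fields have the closure $L^2_{0,\diver}$ in $L^2$ and the closure $W^{1,p}_{0,\diver}$ in $W^{1,p}$. In particular,
\begin{equation}\label{orth}
\intO{\vv\cdot\nabla\varphi}=0\qquad\text{for }\vv\in L^2_{0,\diver},\ \varphi\in W^{1,2}(\Omega).
\end{equation}
We put $\eta=\ln\thet$ and $\hat\eta=\ln\thetah$. Gradients of locally Lipschitz functions of $\eta$ are given by the chain rule; for instance, $\nabla\thet=\thet\nabla\eta$. Such a composition lies in $W^{1,2}(\Omega)$ if it is square integrable together with this gradient. Its trace is then obtained by composing the traces. Inside integrals, $\kappa$ stands for $\kappa(\thet)$.

We fix cut-off functions $\chi_n\in\mathcal C^\infty_0(\Omega)$ with
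\begin{equation}\label{cutoff}
0\le\chi_n\le1,\qquad \chi_n=1\ \text{ on }\{d\ge1/n\},\qquad |\nabla\chi_n|\le\frac Cd\,\mathbf 1_{\{d<1/n\}} .
\end{equation}
They are obtained by mollifying the indicator of $\{d>1/(2n)\}$ at the scale $1/(4n)$.

\subsection{The notion of solution}

We recall the definitions of \cite{ABK26}.

\begin{definition}\label{def:b}
For $\gamma\in(-1,0)$, a \emph{$\gamma$-correction function} is a function $b\in\mathcal C^1((0,\infty)\times[\tmin,\tmax])$ such that, for some $C$ and all $s\ge\tmin$, $\tilde s\in[\tmin,\tmax]$,
\begin{equation}\label{b}
b(\tilde s,\tilde s)=1,\qquad b(s,\tilde s)\ge0,\qquad (b+|\partial_2b|)(s,\tilde s)\le Cs^\gamma,\qquad -Cs^{\gamma-1}\le\partial_1b(s,\tilde s)\le0 .
\end{equation}
Its primitive is $B(s,\tilde s)=\int_{\tmin}^sb(\xi,\tilde s)\dd\xi$, so that $0\le B(s,\tilde s)\le Cs^{1+\gamma}$.
\end{definition}

Below, $b$, $\partial_2b$ and $B$ are always evaluated at $(\thet,\thetah)$.

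\begin{definition}\label{def:sol}
Given a $\gamma$-correction function $b$, we call $(\vv,\thet)$ a \emph{$b$-weak solution} of \eqref{sys1}--\eqref{sys3} if the following holds for every $T>0$.
\begin{itemize}[leftmargin=*]
\item We have $\thet\ge\tmin$ almost everywhere, $\S=\S^*(\thet,\D\vv)\in L^{p'}(Q_T)$, and
\begin{equation}\label{class}
\begin{gathered}
\vv\in L^\infty(0,T;L^2_{0,\diver})\cap L^p(0,T;W^{1,p}_{0,\diver}),\\
\thet\in L^\infty(0,T;L^1(\Omega)),\qquad \eta-\hat\eta\in L^2(0,T;W^{1,2}_0(\Omega)).
\end{gathered}
\end{equation}
\item As maps from $[0,\infty)$ into $L^2$, the velocity is weakly continuous and $\eta$ is weakly right-continuous. We set $\thet(t)=e^{\eta(t)}$ for every $t$, and require $\nm{\vv(t)-\vv_0}_2+\nm{\thet(t)-\thet_0}_1\to0$ as $t\to0_+$.
\item In the sense of distributions on $(0,T)$, the kinetic energy inequality
\begin{equation}\label{KE}
\ddt\nm{\vv}_2^2+2\intO{\S:\D\vv}\le0
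\end{equation}
holds, and so does, for each nonnegative $\varphi\in\mathcal C^1_0(\Omega)$, the entropy inequality
\begin{equation}\label{EN}
\ddt\intO{\eta\varphi}\ge\intO{(\eta\vv-\kappa\nabla\eta)\cdot\nabla\varphi}+\intO{\Big(\frac{\S:\D\vv}{\thet}+\kappa|\nabla\eta|^2\Big)\varphi}.
\end{equation}
\item In the same sense, each nonnegative $\varphi\in\mathcal C^1(\overline\Omega)$ equal to $1$ on $\partial\Omega$ satisfies the corrected total energy inequality
\begin{equation}\label{TE}
\ddt\intO{\Big(\frac{|\vv|^2}2+\thet-\varphi B\Big)}\le\intO{\kappa b\,\nabla\thet\cdot\nabla\varphi}+\intO{(b\vv+\kappa\,\partial_2b\,\nabla\thetah)\cdot\nabla\thet\,\varphi}.
\end{equation}
\end{itemize}
\end{definition}

The original definition also contains the weak form of \eqref{sys1} and bounds on the time derivatives. For us they matter only because they provide the representatives in the second item, which are the ones chosen in \cite{ABK26}. Every solution in the sense of that paper is thus covered.

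\subsection{Main result}

For $\alpha\in(0,1)$, $\beta>0$ and $s,\tilde s>0$ let
\begin{gather*}
\G(s)=\int_0^s\kappa(\xi)\dd\xi,\qquad \Ha(s)=\int_1^s\G(\xi)^{-\alpha}\dd\xi,\\
f_\alpha(s,\tilde s)=s-\tilde s-\G(\tilde s)^\alpha\big(\Ha(s)-\Ha(\tilde s)\big),\qquad \Lab(\vv,\thet,\thetah)=\beta|\vv|^2+f_\alpha(\thet,\thetah).
\end{gather*}

\begin{theorem}\label{thm:main}
Assume \eqref{bounds} with $p\in[6/5,11/5]$, and \eqref{steady}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is $\mu>0$, depending only on $\underline\kappa$, $\delta$ and $\Omega$, such that for every $b$-weak solution and every $\tau\ge0$
\begin{equation}\label{decay-v}
\nm{\vv(\tau)}_2^2\le
\begin{cases}
e^{-\mu\tau}\nm{\vv_0}_2^2&\text{if }p\ge2\text{ or }\nm{\vv_0}_2\le1,\\[2pt]
e^{-\mu\tau}e^{\nm{\vv_0}_2^2-1}&\text{otherwise.}
\end{cases}
\end{equation}
\item Let $\alpha\in(1/2,2/3]$ satisfy $\alpha\ge2-5p/6$, and let $R>0$. There are $\mu,\beta>0$, depending only on $R,\alpha,p,\delta,\underline\kappa,\overline\kappa,\tmin,\tmax$ and $\Omega$, with the following property. If $b$ is a $\gamma$-correction function with $\gamma\in(-1,-1/2)$ and $\nm{\vv_0}_2^2+\nm{\thet_0}_1\le R$, then every $b$-weak solution satisfies
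\begin{equation}\label{decay-L}
\intO{\Lab(\vv(\tau),\thet(\tau),\thetah)}\le e^{-\mu(\tau-\sigma)}\intO{\Lab(\vv(\sigma),\thet(\sigma),\thetah)}
\end{equation}
for $\sigma=0$ and almost every $\sigma>0$, and for all $\tau\ge\sigma$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.4]{ABK26}. The condition $\alpha\ge2-5p/6$ forces $p\ge8/5$ and is automatic for $p\ge2$, so the admissible pairs $(p,\alpha)$ are the same. The rate involves the fixed model parameter $\delta$, as it does in the original proof. Two small improvements come at no cost. The second bound in \eqref{decay-v} is stated in \cite{ABK26} with an extra factor $\nm{\vv_0}_2^{2/p}>1$, and \eqref{decay-L} is stated there for $\gamma=-\alpha$ only.

Section~\ref{sec:proof} contains the proof. The appendix contains a comparison lemma and the classical inequalities we quote.

\section{Stability of the steady state -- the proof of Theorem~\ref{thm:main}}\label{sec:proof}

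We fix a $b$-weak solution. The functionals $\vv\mapsto\nm{\vv}_2^2$ and $\eta\mapsto\nm{e^\eta}_1$ are convex and lower semicontinuous on $L^2$, hence weakly lower semicontinuous. Therefore, for every $\tau\ge0$,
\begin{equation}\label{lsc}
\nm{\vv(\tau)}_2^2\le\liminf_{t\to\tau_+}\nm{\vv(t)}_2^2,\qquad \nm{\thet(\tau)}_1\le\liminf_{t\to\tau_+}\nm{\thet(t)}_1 ,
\end{equation}
and the same holds along any sequence $t\to\tau_+$. In particular $\sup_{[0,T]}\nm{\thet}_1<\infty$ for all $T$. Weak right-continuity also gives $\thet(t)\ge\tmin$ for every $t$, as well as $\vv(0)=\vv_0$ and $\thet(0)=\thet_0$.

Let $\T$ be the set of $\sigma\ge0$ at which the averages of $\nm{\vv}_2^2$ and $\nm{\thet}_1$ over $(\sigma,\sigma+h)$ tend to their values at $\sigma$ as $h\to0_+$. This set has full measure and contains $0$. If $y,J\in L^1_{\rm loc}([0,\infty))$ and $y'\le J$ in distributions, then $y-\int_0^tJ$ is essentially nonincreasing, and so
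\begin{equation}\label{avg}
\limsup_{h\to0_+}\Big(\fint_\tau^{\tau+h}y\dd t-\fint_\sigma^{\sigma+h}y\dd t\Big)\le\int_\sigma^\tau J\dd t\qquad\text{for }0\le\sigma\le\tau .
\end{equation}

\subsection{Decay of the velocity field}

Put $\Dis=\intO{\S:\D\vv}\ge0$. By \eqref{KE}, \eqref{lsc} and \eqref{avg},
\begin{equation}\label{kin}
\big[\nm{\vv}_2^2\big]_\sigma^\tau+2\int_\sigma^\tau\Dis\dd t\le0\qquad\text{for all }\sigma\in\T,\ \tau\ge\sigma .
\end{equation}
Let $6/5\le r\le\min\{p,2\}$ and $X=\nm{\D\vv}_r$. Since $|p-2|\le1$, assumption \eqref{bounds} gives $\S:\D\vv\ge\underline\kappa\min\{\delta,\delta^{-1}\}(1+|\D\vv|)^{r-2}|\D\vv|^2$. By H\"older's inequality,
\[
X^2\le\big\|1+|\D\vv|\big\|_r^{2-r}\intO{(1+|\D\vv|)^{r-2}|\D\vv|^2}\le C(1+X)^{2-r}\Dis .
\]
Together with \eqref{korn}, this shows that for almost all times
\begin{equation}\label{coerc}
\min\{X^2,X^r\}\le C\Dis,\qquad \nm{\vv}_2\le C\nm{\vv}_{3r/(3-r)}\le CX,
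\end{equation}
where $C$ depends only on $r,\underline\kappa,\delta$ and $\Omega$.

Write $y=\nm{\vv}_2^2$. The choice $r=6/5$ yields $2\Dis\ge\mu\min\{y,1\}$. If $p\ge2$, the choice $r=2$ yields $2\Dis\ge\mu y$. Here $\mu>0$ depends only on $\underline\kappa,\delta,\Omega$. By \eqref{kin} and Lemma~\ref{lem:comp}, $y$ lies below the solution $Y$ of $Y'=-\mu\min\{Y,1\}$, respectively $Y'=-\mu Y$, with $Y(0)=y(0)$. If $p\ge2$ or $y(0)\le1$, then $Y(t)=e^{-\mu t}y(0)$. Otherwise $Y(t)=y(0)-\mu t$ until this value reaches $1$, and $Y(t)=e^{y(0)-1-\mu t}$ afterwards. As $s\le e^{s-1}$ for all $s$, part (i) follows.

\subsection{The renormalized entropy inequality}

\begin{lemma}\label{lem:ren}
Let $\Phi:\R\to[0,\infty)$ be bounded and Lipschitz, let $\Psi'=\Phi$, and let $0\le\phi\in\mathcal C^\infty_0(\Omega)$. Then for all $0\le\sigma\le\tau$
\begin{equation}\label{ren}
\begin{split}
&\intst{\kappa\,(\Phi-\Phi')(\eta)|\nabla\eta|^2\phi}\\
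&\qquad\le\Big[\intO{\Psi(\eta)\phi}\Big]_\sigma^\tau+\intst{\Phi(\eta)\nabla\eta\cdot(\phi\vv+\kappa\nabla\phi)} .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{class}, $\qq:=\kappa\nabla\eta\in L^2(Q_T)$ and $j:=\kappa|\nabla\eta|^2-\vv\cdot\nabla\eta\in L^1(Q_T)$ for all $T$. Let the subscript $\varepsilon$ denote convolution in space with a standard mollifier $\rho_\varepsilon\ge0$, where $\varepsilon<\dist(\supp\phi,\partial\Omega)$. Fix $x\in\supp\phi$. We take $\varphi=\rho_\varepsilon(x-\cdot)$ in \eqref{EN}, use \eqref{orth}, and drop the nonnegative term containing $\S:\D\vv$. It follows that $y(t):=\eta_\varepsilon(t,x)$ satisfies
\[
y'\ge J:=(j_\varepsilon+\diver\qq_\varepsilon)(\cdot,x)\in L^1_{\rm loc}([0,\infty))
\]
in distributions. The function $y$ is locally bounded and right-continuous. The averages $y^h(t)=\fint_t^{t+h}y$ are locally Lipschitz and satisfy $(y^h)'\ge J^h$, whence $[\Psi(y^h)]_\sigma^\tau\ge\int_\sigma^\tau\Phi(y^h)J^h\dd t$. As $h\to0_+$, we have $y^h\to y$ at every point and $J^h\to J$ in $L^1(\sigma,\tau)$. Hence $[\Psi(y)]_\sigma^\tau\ge\int_\sigma^\tau\Phi(y)J\dd t$. Multiplying by $\phi(x)$ and integrating over $\Omega$, we get
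\[
\Big[\intO{\Psi(\eta_\varepsilon)\phi}\Big]_\sigma^\tau\ge\intst{\big(j_\varepsilon\Phi(\eta_\varepsilon)\phi-\qq_\varepsilon\cdot\nabla(\Phi(\eta_\varepsilon)\phi)\big)} .
\]
Now let $\varepsilon\to0$. On the left, $\Psi$ is Lipschitz and $\eta_\varepsilon(t)\to\eta(t)$ in $L^2(\supp\phi)$ for every $t$. On the right, $j_\varepsilon\to j$ in $L^1$ and $\qq_\varepsilon\to\qq$ in $L^2$ on $(\sigma,\tau)\times\supp\phi$. Moreover, $\Phi(\eta_\varepsilon)\phi\to\Phi(\eta)\phi$ boundedly in measure, and the gradients are bounded in $L^2$ and so converge weakly. The limit inequality is \eqref{ren}.
\end{proof}

\subsection{Regularity of the temperature}

We set $u=\G(\thet)$ and $\uh=\G(\thetah)$, so that $\underline\kappa\thet\le u\le\overline\kappa\thet$ and $\nabla u=\kappa\nabla\thet$. By \eqref{steady}, $\uh\in W^{1,2}(\Omega)$ is harmonic and takes values in $[\underline\kappa\tmin,\overline\kappa\tmax]$. It is therefore smooth in $\Omega$, and $|\nabla\uh|\le C/d$ by \eqref{harm}.

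\begin{lemma}\label{lem:reg}
For all $a\in(0,1/2)$ and $T>0$,
\[
N_a:=\thet^a\big(|\nabla\eta|+|\nabla\uh|\big)+\frac{|\thet^a-\thetah^a|}{d}\in L^2(Q_T).
\]
\end{lemma}

\begin{proof}
For $k>\ln\tmax$ we apply Lemma~\ref{lem:ren} on $(0,T)$ with
\[
\Phi(s)=\big(e^{2a\min\{s,k\}}-\tmax^{2a}\big)_+,\qquad \Psi(s)=\int_{-\infty}^s\Phi(\xi)\dd\xi\in\Big[0,\frac{e^{2as}}{2a}\Big],\qquad\phi=\chi_n .
\]
Since $\Phi(\hat\eta)=0$, the term with $\nabla\chi_n$ is bounded by $C_k|\nabla\eta|\,|\eta-\hat\eta|\,d^{-1}\mathbf 1_{\{d<1/n\}}$. Its integral tends to zero as $n\to\infty$ by Hardy's inequality \eqref{hardy}. The convective term tends to $\int_{Q_T}\vv\cdot\nabla\Psi(\eta)$, which vanishes by \eqref{orth}. Checking the three ranges of $s$ separated by $\ln\tmax$ and $k$, we find that $(\Phi-\Phi')(s)\ge(1-2a)e^{2as}\mathbf 1_{\{s<k\}}-\tmax^{2a}$. Thus
\[
(1-2a)\underline\kappa\intTO{\mathbf 1_{\{\eta<k\}}\thet^{2a}|\nabla\eta|^2}\le\overline\kappa\,\tmax^{2a}\nm{\nabla\eta}_{L^2(Q_T)}^2+\frac1{2a}\intO{\thet(T)^{2a}} .
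\]
The right-hand side is finite and independent of $k$, so $\thet^a\nabla\eta\in L^2(Q_T)$. Consequently $\thet^a-\thetah^a\in L^2(0,T;W^{1,2}_0(\Omega))$, and \eqref{hardy} gives $(\thet^a-\thetah^a)/d\in L^2(Q_T)$. Finally, $\thet^a|\nabla\uh|\le\tmax^a|\nabla\uh|+C|\thet^a-\thetah^a|/d$.
\end{proof}

\subsection{The relative energy inequality}

For $\alpha\in(1/2,1)$ we put
\[
w=\frac u{\uh},\qquad g=w^{-\alpha},\qquad z=w^{\frac{1-\alpha}2}-1,\qquad F=\intO{f_\alpha(\thet,\thetah)} .
\]
Note that $w$ is comparable to $\thet$, and in particular bounded away from zero.

\begin{proposition}\label{prop:rel}
Let $\alpha\in(1/2,1)$ and $\gamma\in(-1,-1/2)$. Then $z\in L^2(0,T;W^{1,2}_0(\Omega))$ for all $T$, and for all $\sigma\in\T$ and $\tau\ge\sigma$
\begin{equation}\label{rel}
\Big[\frac12\nm{\vv}_2^2+F\Big]_\sigma^\tau+c\int_\sigma^\tau\nm{\nabla z}_2^2\dd t\le C\int_\sigma^\tau\nm{\thet}_1^{1-\alpha}\nm{\vv}_{2/\alpha}^2\dd t .
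\end{equation}
The constants $c,C>0$ depend only on $\alpha,\underline\kappa,\overline\kappa,\tmin,\tmax$.
\end{proposition}

\begin{proof}
Let $a=\max\{1-\alpha,1+\gamma\}<1/2$ and $N=N_a$. For real $\lambda$ we have $|\nabla w^\lambda|\le C\thet^\lambda(|\nabla\eta|+|\nabla\uh|)$. Since $\thet\ge\tmin$, it follows that
\begin{equation}\label{major}
|\nabla z|+|\nabla w^{1-\alpha}|+\thet|\nabla g|+(g+b+|\partial_2b|)|\nabla\thet|\le CN .
\end{equation}
By Lemma~\ref{lem:reg}, for almost all times $\thet g\in W^{1,2}(\Omega)$, while $z$ and $w^{1-\alpha}-1$ lie in $W^{1,2}_0(\Omega)$. The first assertion follows as well.

\smallskip\noindent\emph{Step 1: the entropy.}
The function $\Phi(s)=e^s\G(e^s)^{-\alpha}$ has the primitive $\Psi(s)=\Ha(e^s)$ and satisfies $|\Phi'(s)|\le C\Phi(s)\le Ce^{(1-\alpha)s}$. Lemma~\ref{lem:ren} applies to $\min\{\Phi,k\}$, with the primitive vanishing at $0$, and to $\phi=\uh^\alpha\chi_n$. For fixed $n$, the space-time integrands are bounded by $C_nN(|\nabla\eta|+|\vv|+1)$ and the primitives by $C(1+\thet)$, uniformly in $k$. By dominated convergence, \eqref{ren} holds for $\Phi$ itself. Since $\Phi(\eta)\nabla\eta=u^{-\alpha}\nabla\thet$ and $\kappa(\Phi-\Phi')(\eta)|\nabla\eta|^2=-\nabla u\cdot\nabla u^{-\alpha}$, it reads
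\begin{equation}\label{step1}
-\Big[\intO{\chi_n\uh^\alpha\Ha(\thet)}\Big]_\sigma^\tau\le\intst{\big(\chi_n(g\,\vv\cdot\nabla\thet+\nabla u\cdot\nabla g)+g\,\nabla u\cdot\nabla\chi_n\big)} .
\end{equation}

\smallskip\noindent\emph{Step 2: the total energy.}
We take $\varphi=1-\chi_n$ in \eqref{TE}. The last integrand there is at most $C(|\vv|+|\nabla\thetah|)N(1-\chi_n)$ in modulus, and this tends to zero in $L^1(Q_\tau)$. Moreover, $\intO{(1-\chi_n)B}\le C\nm{\thet}_1^{1/2}\nm{1-\chi_n}_2\to0$ uniformly on bounded time intervals. Hence \eqref{lsc}, \eqref{avg} and $\sigma\in\T$ give, as $n\to\infty$,
\begin{equation}\label{step2}
\Big[\intO{\Big(\frac{|\vv|^2}2+\thet\Big)}\Big]_\sigma^\tau\le-\intst{b\,\nabla u\cdot\nabla\chi_n}+o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the boundary layer.}
In the sum of \eqref{step1} and \eqref{step2}, the gradient of $\chi_n$ occurs only in $(g-b)\nabla u\cdot\nabla\chi_n$. We claim that
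\[
\thet\,|g-b|\le C|\thet^a-\thetah^a| .
\]
As functions of $\thet\in[\tmin,2\tmax]$, both $g$ and $b$ are Lipschitz, uniformly in $\thetah$, and both equal $1$ at $\thet=\thetah$. This proves the claim for $\thet\le2\tmax$. For $\thet>2\tmax$ we have $\thet(g+b)\le C\thet^a\le C(\thet^a-\thetah^a)$. By the claim and \eqref{cutoff},
\[
|(g-b)\nabla u\cdot\nabla\chi_n|\le C|\nabla\eta|\,N\,\mathbf 1_{\{d<1/n\}}\to0\quad\text{in }L^1(Q_\tau).
\]
By \eqref{major}, $g\,\vv\cdot\nabla\thet$ and $\nabla u\cdot\nabla g$ are bounded by $C(|\vv|+|\nabla\eta|)N\in L^1(Q_\tau)$, so we may let $n\to\infty$ in the remaining terms. Since $\thet-\uh^\alpha\Ha(\thet)$ differs from $f_\alpha(\thet,\thetah)$ by a bounded function of $x$ alone, we obtain
\begin{equation}\label{step3}
\Big[\frac12\nm{\vv}_2^2+F\Big]_\sigma^\tau\le\intst{(\nabla u\cdot\nabla g+g\,\vv\cdot\nabla\thet)} .
\end{equation}

\smallskip\noindent\emph{Step 4: diffusion and convection.}
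From $\nabla u=\uh\nabla w+w\nabla\uh$ we get
\[
\nabla u\cdot\nabla g=-\frac{4\alpha}{(1-\alpha)^2}\,\uh\,|\nabla z|^2-\frac{\alpha}{1-\alpha}\nabla\uh\cdot\nabla(w^{1-\alpha}-1).
\]
The integral of the last term over $\Omega$ vanishes by \eqref{steady}. Next, \eqref{orth} with $\varphi=\thet g$ and H\"older's inequality give
\[
\intO{g\,\vv\cdot\nabla\thet}=-\intO{\thet\,\vv\cdot\nabla g}=\frac{2\alpha}{1-\alpha}\intO{\thet w^{-\frac{1+\alpha}2}\vv\cdot\nabla z}\le C\nm{\thet}_1^{\frac{1-\alpha}2}\nm{\vv}_{2/\alpha}\nm{\nabla z}_2 .
\]
We insert both relations in \eqref{step3}, and Young's inequality yields \eqref{rel}.
\end{proof}

\subsection{Decay of the Lyapunov functional}

We now work under the assumptions of part (ii). The symbol $C_R$ denotes constants that depend only on the quantities listed there.

We first record three pointwise bounds for $f=f_\alpha(\thet,\thetah)$:
\begin{equation}\label{alg}
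\thet\le C(1+f),\qquad 0\le f\le C(1+\thet),\qquad f\le C(z^2+z^6).
\end{equation}
Indeed, $f$ vanishes at $\thet=\thetah$, and its derivative with respect to $\thet$ is the increasing function $1-w^{-\alpha}$, which also vanishes there. Hence
\[
0\le f\le(\thet-\thetah)(1-w^{-\alpha})\le C(w-1)(1-w^{-\alpha}),
\]
which gives the second bound. The first holds because $1-w^{-\alpha}\ge1/2$ once $\thet$ exceeds a fixed constant. For the third, note that $(w-1)(1-w^{-\alpha})$ has a double zero at $w=1$, where $z$ has a simple one. For large $w$ it is at most $w=(1+z)^{2/(1-\alpha)}$, and $2/(1-\alpha)\le6$ because $\alpha\le2/3$.

Next we bound the velocity term in \eqref{rel}. By \eqref{kin} with $\sigma=0$, we have $\nm{\vv}_2^2\le R$ at all times and $\int_0^\infty\Dis\dd t\le R/2$. Let $r=\min\{p,2\}$, $X=\nm{\D\vv}_r$ and $m=12/(12-5r)$. Our assumptions give $\alpha\ge2-5r/6$, which means that $2/\alpha\le m$. Interpolating $L^m$ between $L^2$ and $L^{3r/(3-r)}$ and using \eqref{coerc}, we find
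\begin{equation}\label{vel}
\nm{\vv}_2^2+\nm{\vv}_{2/\alpha}^2\le C\nm{\vv}_m^2\le C\nm{\vv}_2^{2-r}X^r\le C_R\min\{X,1\}^{2-r}X^r\le C_R\Dis .
\end{equation}

The uniform bound on the temperature now follows. Let $M_T=\sup_{[0,T]}\nm{\thet}_1$, which is finite. By \eqref{rel} with $\sigma=0$, \eqref{alg} and \eqref{vel},
\[
M_T\le C\Big(1+\sup_{[0,T]}F\Big)\le C_R\Big(1+M_T^{1-\alpha}\int_0^\infty\Dis\dd t\Big)\le C_R\big(1+M_T^{1-\alpha}\big).
\]
Hence $M_T\le C_R$ independently of $T$, and so $\nm{\thet}_1+F\le C_R$ at all times.

By \eqref{alg} and the Sobolev inequality, $F\le C(\nm{\nabla z}_2^2+\nm{\nabla z}_2^6)$. We use this when $\nm{\nabla z}_2\le1$, and $F\le C_R$ otherwise. In both cases $F\le C_R\nm{\nabla z}_2^2$. Thus \eqref{rel} and \eqref{vel} provide constants $\nu,\Lambda>0$, with the same dependence as $C_R$, such that
\[
\Big[\frac12\nm{\vv}_2^2+F\Big]_\sigma^\tau+\nu\int_\sigma^\tau F\dd t\le\Lambda\int_\sigma^\tau\Dis\dd t\qquad\text{for all }\sigma\in\T,\ \tau\ge\sigma .
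\]
We add \eqref{kin} multiplied by $(\Lambda+1)/2$ and set $\beta=1+\Lambda/2$. Then $y=\beta\nm{\vv}_2^2+F=\intO{\Lab(\vv,\thet,\thetah)}$ satisfies
\[
[y]_\sigma^\tau+\int_\sigma^\tau(\nu F+\Dis)\dd t\le0\qquad\text{for all }\sigma\in\T,\ \tau\ge\sigma .
\]
By \eqref{vel}, $\nu F+\Dis\ge\mu y$ for some $\mu>0$ with the required dependence. Lemma~\ref{lem:comp} with $\omega(y)=\mu y$ gives \eqref{decay-L} for all $\sigma\in\T$ and $\tau\ge\sigma$. This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Auxiliary tools}

\begin{lemma}[Comparison]\label{lem:comp}
Let $\T\subset[0,\infty)$ have full measure, and let $y,\omega:[0,\infty)\to[0,\infty)$ be measurable, with $\omega$ nondecreasing. Suppose that
\[
y(\tau)+\int_s^\tau\omega(y)\dd t\le y(s)\qquad\text{for all }s\in\T,\ \tau\ge s .
\]
If $\sigma\in\T$ and a nonnegative $Y\in\mathcal C^1([\sigma,\infty))$ solves $Y'=-\omega(Y)$ with $Y(\sigma)=y(\sigma)$, then $y\le Y$ everywhere in $[\sigma,\infty)$.
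\end{lemma}

\begin{proof}
Fix $\tau\ge\sigma$. The set $A=\{s\in\T\cap[\sigma,\tau]:y(s)\le Y(s)\}$ contains $\sigma$. Let $s_*=\sup A$. Almost everywhere in $(s_*,\tau)$ we have $y>Y$, and thus $\omega(y)\ge\omega(Y)$. For $s\in A$ it follows that
\[
y(\tau)\le Y(s)-\int_{s_*}^\tau\omega(Y)\dd t=Y(s)-Y(s_*)+Y(\tau).
\]
Letting $s\to s_*$ within $A$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:tools}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $1<r<3$. Then
\begin{align}
\nm{\varphi/d}_2&\le C(\Omega)\nm{\nabla\varphi}_2&&\text{for }\varphi\in W^{1,2}_0(\Omega),\label{hardy}\\
\nm{\mathbf w}_{3r/(3-r)}&\le C(r,\Omega)\nm{\D\mathbf w}_r&&\text{for }\mathbf w\in W^{1,r}_0(\Omega;\R^3),\label{korn}\\
|\nabla h|&\le C\nm{h}_\infty/d&&\text{for $h$ bounded and harmonic in }\Omega.\label{harm}
\end{align}
\end{theorem}

The first is Hardy's inequality \cite{KM97}. The second combines the inequalities of Sobolev and Korn \cite[Chapter~5]{MNRR96}. The third is the interior gradient estimate \cite[Theorem~2.10]{GT01}.

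\end{document}
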